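\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ch}{\mathbf{c}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcE}{\mathcal{E}}
\newcommand{\mcG}{\mathcal{G}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\con}{\operatorname{con}}
\newcommand{\lw}{\lambda^{\mathrm{w}}}
\newcommand{\ls}{\lambda^{\mathrm{s}}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}
\title{The Optimal Success Probability and Error Count of Database Alignment for Every Joint Distribution}
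\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two databases hold correlated entries about the same $n$ users, in unknown order. For every joint distribution on finite alphabets, we characterize the logarithm of the best probability of recovering the whole alignment, and the least expected number of misaligned users. Our achievability and converse bounds agree up to a factor $1\pm\epsilon$ in $n$ and a factor $\epsilon^{-C}$ in value, where $C$ is an absolute constant. They are expressed through the norm of a Hankel operator. For entries with i.i.d.\ components, we obtain the exact exponents of both quantities at every rate but one.
\end{abstract}

\section{The database alignment problem}
Each of $n$ users has one entry in each of two anonymized databases. The two entries of a user have a known joint distribution $p$, and an observer tries to pair up the entries.

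Cullina, Mittal, and Kiyavash \cite{cmk} introduced the cycle mutual information $I_2^\circ(p)$ and proved that all users can be aligned with high probability if $I_2^\circ(p)\ge 2\log n+\omega(1)$. For tensor powers of a fixed distribution, they also showed that the success probability vanishes if $I_2^\circ(p)\le(2-\Omega(1))\log n$.

We ask for more than the location of this threshold. Given any $n$ and $p$, how likely is exact recovery, and how many users must be misaligned? We show that one functional of the matrix $np$ answers both questions, from the range where failure is very rare to the range where a constant fraction of the users is lost. A second formula covers success probabilities below $\ee^{-n}$.

Work since \cite{cmk} has concentrated on structured distributions. Shirani, Garg, and Erkip \cite{sge} showed that mutual information governs almost exact recovery for long i.i.d.\ entries. Thresholds and error bounds for Gaussian entries appear in \cite{dck19,knw,wwxy,wyfm}. The closest results to ours are those of Dai, Cullina, and Kiyavash \cite{dck20,dck23}. They give achievable exponents for the number of errors with weakly correlated Gaussian features, and converses for a related model with independent Gaussian weights. Wang and Hu \cite{wh} recently extended the converse of \cite{cmk} to more general product laws and to several databases. They also identified an obstruction caused by rare subpopulations, which reappears in Corollary~\ref{cor:iid}. We know of no earlier matching bounds on either of our quantities for arbitrary $p$.

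\subsection{Notation}
Logarithms are natural, and $C$ denotes absolute constants that may change from line to line. For a nonnegative vector or matrix $\lambda$, let $|\lambda|$ be the sum of its entries and $\sqrt\lambda$ its entrywise square root. We write $\|\cdot\|$ for Euclidean and operator norms, and $\|z\|_4=(\tr (zz^T)^2)^{1/4}$ for the Schatten norm. Both matrix norms are monotone on nonnegative matrices. The cycle mutual informations of orders $2$ and $\infty$ are
\[
I_2^\circ(p)=-\log\|\sqrt p\|_4^4,\qquad I_\infty^\circ(p)=-\log\|\sqrt p\|^2 .
\]
A joint distribution $Q$ has marginals $Q_a,Q_b$ and mutual information $I(Q)$.

\subsection{Formal description}
The alphabets $\mcX_a,\mcX_b$ are finite and disjoint, and $V=\mcX_a\cup\mcX_b$ is the set of symbols. A uniformly random bijection $M$ joins two sets of $n$ identifiers. Given $M$, the entries of the $n$ matched pairs are independent with distribution $p$. An estimator sees the databases $F=(F_a,F_b)$ and returns a bijection $\hat M$. We study
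\[
P_n=\max_{\hat M}\Pr[\hat M=M],\qquad \Psi_n=-\log P_n,\qquad \mcE_n=\min_{\hat M}\E|M\setminus\hat M| .
\]

An \emph{intensity} is a nonnegative matrix $\lambda$ on $\mcX_a\times\mcX_b$, such as $np$. We set $\lambda_{yx}=\lambda_{xy}$ and regard the pairs with $\lambda_{xy}>0$ as the edges of a bipartite graph on $V$.

\subsection{Relationship to planted matching}
In planted matching \cite{mmx,ssz,dwxy}, the scores of all candidate pairs are conditionally independent. Semerjian, Sicuro, and Zdeborov\'a \cite{ssz} related the threshold in that model to a branching random walk with absorption. Our Hankel operator plays a similar role. Ding, Wu, Xu, and Yang \cite{dwxy} analyzed a posterior sample, as we do. They proved the converse by finding many disjoint alternating paths and joining them into cycles with independent random edges.

A general $p$ provides no such edges. We instead let paths end at unmatched entries and bound the cost of this relaxation. The device is related to the ghost field of percolation \cite{ab} and to the auxiliary distribution in the meta-converse of \cite{ppv}.

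\section{Results}
For an intensity $\lambda$, let
\[
T(\lambda)=\sum_{x,x'\in\mcX_a}\ \sum_{y,y'\in\mcX_b}\min(\lambda_{xy}\lambda_{x'y'},\,\lambda_{xy'}\lambda_{x'y}).
\]
This quantity counts transposition errors: $1-P_2=T(p)/2$.

\begin{definition}
For $\alpha\in(0,\infty)^V$, give each edge the length $\iota_{xy}=\log\frac{\lambda_{xy}}{\alpha_x\alpha_y}$. Call the edge \emph{weak} if $\iota_{xy}<1$ and \emph{strong} otherwise, and split $\lambda=\lw+\ls$ accordingly. Define a Hankel operator on $L^2(V\times[0,\infty))$ by
\[
(\Gamma_\alpha\psi)(v,u)=\sum_{v'}\sqrt{\ls_{vv'}}\;\psi(v',\iota_{vv'}-u),
\]
where $\psi$ vanishes at negative arguments. The \emph{ambiguity} of $\lambda$ is
\[
\Phi(\lambda)=\inf\big\{|\alpha|+|\lw|+T(\ls)\ :\ \|\Gamma_\alpha\|\le1\big\}.
\]
\end{definition}

Informally, the constraint says that long alternating paths die out once the distribution has been trimmed. The first two terms are the cost of trimming, and the third counts the transpositions that remain.

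The next two theorems hold for all finite alphabets and all $p$, with an absolute constant $C$.

\begin{theorem}[Achievability]\label{thm:ach}
For $0<\epsilon\le\frac12$ and $n\ge4/\epsilon$, both $\min(\Psi_n,n)$ and $\mcE_n$ are at most
\[
\epsilon^{-C}\,\Phi\big((1+\epsilon)np\big).
\]
\end{theorem}

\begin{theorem}[Converse]\label{thm:conv}
For $0<\epsilon\le\frac12$ and $n\ge4/\epsilon$, both $\min(\Psi_n,n)$ and $\mcE_n$ are at least
\[
\epsilon^{C}\,\Phi\big((1-\epsilon)np\big).
\]
\end{theorem}

In the remaining range $\Psi_n\ge n$, the following result determines $\Psi_n$ within a factor of six.

\begin{theorem}\label{thm:large}
Let $\Theta_n=\min_Q\sum_{x,y}Q_{xy}\log\frac{Q_{xy}+nQ_a(x)Q_b(y)}{p_{xy}}$, where $Q$ ranges over distributions on the support of $p$. Then
\[
n(\Theta_n-5)\le\Psi_n\le n\Theta_n .
\]
\end{theorem}

Letting $\alpha\to0$ shows that $\Phi(tp)\le t^2\ee^{-I_2^\circ(p)}$ whenever the right side is at most one. Thus Theorem~\ref{thm:ach} contains the achievability theorem of \cite{cmk}. Theorem~\ref{thm:conv} removes the product hypothesis from their converse and narrows the gap.

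\begin{corollary}\label{cor:cmi}
Let the alphabets and $p$ depend arbitrarily on $n$. If $I_2^\circ(p)\le2\log n-\log\log n-\omega(1)$, then $P_n\to0$.
\end{corollary}

For product distributions we obtain exact exponents. Call a distribution $\Pi$ of $(x,y,x',y')$ \emph{symmetric} if it is invariant under each of the exchanges $x\leftrightarrow x'$ and $y\leftrightarrow y'$. Let $Q_\Pi$ be its $(x,y)$ marginal.

\begin{corollary}\label{cor:iid}
Fix $q$ and let $p=q^{\otimes\ell}$, where $\ell\to\infty$ and $\ell^{-1}\log n\to R>0$. If $R\ne I_\infty^\circ(q)$, then $\ell^{-1}\log\mcE_n$ and $\ell^{-1}\log\log(1/P_n)$ both converge to $\max(\varphi_1,\varphi_2)$, where
\begin{align*}
\varphi_1&=\max\{R-D(Q\|q)\ :\ D(Q\|q)+I(Q)\le R\},\\
\varphi_2&=\max_{\Pi\ \mathrm{symmetric}}\min\{R-D(Q_\Pi\|q),\ 2R-D(\Pi\|q\otimes q)\}.
\end{align*}
For $R<I_\infty^\circ(q)$ we have $\varphi_1=-\infty$, and the limit is $2R-I_2^\circ(q)$.
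\end{corollary}

We do not determine leading constants or the behavior inside a critical window of relative width $o(1)$. Section~\ref{sec:slack} shows that a polynomial loss in $\epsilon$ is unavoidable in Theorem~\ref{thm:conv}.

In the proofs, $\epsilon\in(0,\frac12]$ is fixed, $\eta=1/\lceil100/\epsilon\rceil$, and $A\lesssim B$ means $A\le\epsilon^{-C}B$.

\section{MAP estimation}
A \emph{record} is a symbol together with an independent uniform label in $[0,1]$. A \emph{user} is a pair of records, one from each side, and a \emph{configuration} is a finite set of users. The weight of a matching of records is the product of $\lambda_{xy}$ over its pairs. The MAP estimator maximizes the weight. We break ties by maximizing the sum, over pairs, of the product of the two labels. Almost surely no tie remains.

Let $\mcO$ be the set of configurations that are strictly preferred to every other perfect matching of their records. This set is closed under deleting users and is unchanged when $\lambda$ is scaled. For $\lambda=p$, the probability that $n$ independent users form a member of $\mcO$ is $P_n$. In particular, $P_n$ is nonincreasing.

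Let $N$ be a Poisson process of users with intensity $\lambda$, and define
\[
\Psi(\lambda)=-\log\Pr[N\in\mcO]\le|\lambda| .
\]
Then $\ee^{-\Psi(\lambda)}$ is the best probability of recovering $N$ from its records. An estimator can add simulated users, so $\Psi$ is nondecreasing in each entry of $\lambda$.

\begin{lemma}\label{lem:bridge}
If $n\ge(1+\epsilon)m$, then $\min(\Psi_m,m)\lesssim\mcE_n$.
\end{lemma}
\begin{IEEEproof}
If $\mcE_n\le\frac12$, then $P_m\ge P_n\ge1-\mcE_n$, so $\Psi_m\le2\mcE_n$. If $\mcE_n>(n-m)/4$, then $m\le4\mcE_n/\epsilon$. Otherwise, add $n-m$ simulated users to $m$ given ones, shuffle the identifiers, and run an estimator attaining $\mcE_n$. With probability at least $\frac12$, it misaligns $d\le2\mcE_n\le(n-m)/2$ users. The simulated users form an independent uniform subset, so they include all $d$ with probability at least $(\epsilon/4)^d$. Hence $\Psi_m\le\log2+2\mcE_n\log(4/\epsilon)$.
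\end{IEEEproof}

\begin{lemma}\label{lem:poisson}
For $n\ge4$, $\Psi((1-\epsilon)np)\lesssim\min(\Psi_n,n)$.
\end{lemma}
\begin{IEEEproof}
The left side is at most $n$. It is also at most $\Psi_n-\log\Pr[|N|\le n]\le\Psi_n+2\ee^{-\epsilon^2n/2}$. Let $\delta=1-P_n\le\Psi_n$. Since $\ee^{-\epsilon^2n/2}\lesssim n^{-20}$, we may assume that $\delta\le n^{-20}$.

By Cauchy--Schwarz, $B=\|\sqrt p\|_4^4\le\sqrt{2T(p)}\le2\sqrt\delta$. A configuration outside $\mcO$ contains a cycle of users whose rotation is preferred. As in \cite{cmk}, the Bhattacharyya bound shows that the expected number of such cycles of $k$ users is at most $n^k\tr(\sqrt p\sqrt p^{\,T})^k\le n^kB^{k/2}$. The sum over $k\ge5$ is at most $12\delta$.

The probability that $j$ independent users contain a set of at most four users outside $\mcO$ is at most $\delta$ for $j\le n$. For $j>n$, taking a random subset of size $n$ bounds it by $\delta\binom j4/\binom n4$. Averaging over $j=|N|$ gives at most $12\delta$. Thus $\Pr[N\notin\mcO]\le24\delta\le\frac12$, and the claim follows.
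\end{IEEEproof}

\subsection{Unmatched records}
For $\alpha\in[0,\infty)^V$, extend the weight to partial matchings by giving each unmatched record with symbol $v$ the factor $\alpha_v$. Let $Y_\alpha(N)$ be the total weight of all partial matchings of the records of $N$, divided by the weight of $N$.

\begin{lemma}\label{lem:ghost}
We have $\E[\one(N\in\mcO)Y_\alpha(N)]\le\ee^{|\alpha|}$. Moreover,
\begin{equation}\label{eq:weak}
\Psi(\lambda)\ge\tfrac12\sum_{x,y}\lambda_{xy}\one(\lambda_{xy}\le\alpha_x\alpha_y)-|\alpha| .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Use the reference measure $\sum_k\frac1{k!}\,dr_1\cdots dr_k$ on finite sets of records, and counting measure on their matchings. The density of $N$ is $\ee^{-|\lambda|}$ times its weight. Each set of records has at most one matching in $\mcO$. So the expectation is at most $\ee^{-|\lambda|}$ times the integral of the total weight of partial matchings. That integral is $\ee^{|\lambda|+|\alpha|}$, the normalizing constant for independent Poisson processes of users and of single records.

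For \eqref{eq:weak}, let $\lambda'$ be $\lambda/2$ restricted to the indicated edges. Under $\lambda'$, splitting any subset of the users shows that $Y_\alpha(N)\ge2^{|N|}$. Therefore $\ee^{|\alpha|}\ge\E[\one(N\in\mcO)2^{|N|}]=\ee^{|\lambda'|-\Psi(2\lambda')}$. Finally, $\Psi(2\lambda')\le\Psi(\lambda)$.
\end{IEEEproof}

\subsection{Very small success probabilities}
\begin{IEEEproof}[Proof of Theorem~\ref{thm:large}]
Let $Q$ be a minimizer. Estimate $M$ by sampling from the posterior of the model with distribution $Q$. A change of measure and Jensen's inequality give $\Psi_n\le nD(Q\|p)+H_Q(M|F)$. Let $g=Q/(Q_aQ_b)$, and let $(X_j,Y_j)$ be independent with distribution $Q$. Subadditivity of entropy, the cross-entropy bound, and Jensen's inequality give
\[
H_Q(M|F)\le n\,\E\log\frac{\sum_{j=1}^ng(X_1,Y_j)}{g(X_1,Y_1)}\le n\,\E\log\Big(1+\frac n{g(X_1,Y_1)}\Big).
\]
Hence $\Psi_n\le n\Theta_n$.

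Let $\rho=Q+nQ_aQ_b$ and fix $(x,y)$ with $p_{xy}>0$. Replace $Q$ by $(1-t)Q+t\one_{xy}$. If $\rho_{xy}=0$, the objective changes by $t\log t+O(t)$, contradicting minimality. Thus $\rho_{xy}>0$, and the derivative at $t=0$ gives
\[
0\le\log(\rho_{xy}/p_{xy})-\Theta_n+\textstyle\sum Q\dot\rho/\rho .
\]
We have $\dot\rho\le\one_{xy}+n\one_xQ_b+nQ_a\one_y$, and each of these three terms contributes at most one to the sum. So $p\le\ee^{3-\Theta_n}\rho$.

Substitute this in $P_n=\frac1{n!}\sum_f\max_m\Pr[F=f|M=m]$. Expand the product of the entries of $\rho$ over submatchings of $m$, and enlarge the sum to all partial matchings. Summing over $f$ gives
\[
P_n\le\frac{\ee^{n(3-\Theta_n)}}{n!}\sum_k\binom nk^2(n-k)!\,n^k=\ee^{n(3-\Theta_n)}\sum_k\binom nk\frac{n^k}{k!}\le\ee^{n(5-\Theta_n)} ,
\]
which is the lower bound.
\end{IEEEproof}

\section{The lifted graph}\label{sec:lift}
Suppose that $L$ is a coset of $\eta\mathbb Z$ and that $\log\lambda_{xy}\in L+L$ on every edge. We will arrange this by rounding. The \emph{lifted graph} has points $(v,s)\in V\times L$, where $s$ is called the level. It joins $(v,s)$ to $(v',s')$, with weight $\sqrt{\lambda_{vv'}}$, when $\ee^{s+s'}=\lambda_{vv'}$. Let $Z$ be its adjacency operator, and let
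\[
(J\psi)(v,s)=\sum_{s'\in L}\ee^{-|s-s'|/2}\psi(v,s').
\]
Then $JZ=ZJ$ and $1\le\|J\|\lesssim1$.

A walk $v_0,\dots,v_l$ has one lift for each starting level $s_0$. Raising $s_0$ raises the even-indexed levels and lowers the odd-indexed levels by the same amount. Let $\wt$ be the product of $\lambda$ over the last edge of the walk and every second edge before it. For a lift, let $\val=\ee^{s_l/2}\prod_{i<l}\sqrt{\lambda_{v_iv_{i+1}}}$. Telescoping gives
\begin{equation}\label{eq:lift}
\wt=\ee^{s_0/2}\val\quad(l\text{ odd}),\qquad \wt=\ee^{-s_0/2}\val\quad(l\text{ even}).
\end{equation}

Now let $\log\alpha_v\in L$ for all $v$. The points $(v,\log\alpha_v)$ form the \emph{floor}, and $\delta_v$ is the unit vector at such a point. Let $S$ be a set of edges containing all those with $\lambda_{xy}<\alpha_x\alpha_y$. Let $\lambda'$ be $\lambda$ with $S$ deleted, let $Z'$ be its lifted operator, and let $G$ be the restriction of $Z'$ to points on or above the floor.

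A \emph{balanced square} is a tuple $(x,y,x',y')$ with $\lambda'_{xy}\lambda'_{x'y'}=\lambda'_{xy'}\lambda'_{x'y}>0$. Its weight is this common value. Let $T_0$ be the total weight of balanced squares.

\begin{lemma}\label{lem:square}
We have $T_0\le T(\lambda')\lesssim T_0$ and
$\sum_{x\in\mcX_a}\|Z'^2\delta_x\|^2=\sum_{y\in\mcX_b}\|Z'^2\delta_y\|^2=T_0$.
\end{lemma}
\begin{IEEEproof}
Let $c_{xx'}(r)$ be the sum of $\sqrt{\lambda'_{xy}\lambda'_{x'y}}$ over those $y$ with $\log(\lambda'_{xy}/\lambda'_{x'y})=r$. Then $T_0=\sum_{x,x',r}c_{xx'}(r)^2$ and
\begin{equation}\label{eq:T}
T(\lambda')=\sum_{x,x'}\sum_{r,r'}c_{xx'}(r)c_{xx'}(r')\ee^{-|r-r'|/2}.
\end{equation}
Thus $T_0\le T(\lambda')\le\|J\|T_0$. The entries of $Z'^2\delta_x$ are the numbers $c_{xx'}(r)$. The other side is symmetric.
\end{IEEEproof}

For nonnegative edge weights $w$ and lengths $\iota$, let $\Gamma(w,\iota)$ be the Hankel operator of Definition~1 with $w$ in place of $\sqrt{\ls}$. For lengths $\iota'$ in $\eta\mathbb Z$, let $\Gamma^\eta(w,\iota')$ be the same operator on $V\times\eta\mathbb Z_{\ge0}$. In the coordinate $u=s-\log\alpha_v$, the operator $G$ has this form.

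\begin{lemma}\label{lem:round}
If $\iota'-\iota\in[-1,-1+3\eta]$ on all edges, then $(1-3\eta)\|\Gamma^\eta(w,\iota')\|\le\|\Gamma(w,\iota)\|$. If $\iota'-\iota\in[1,1+2\eta]$ on all edges, then $(1-3\eta)\|\Gamma(w,\iota)\|\le\|\Gamma^\eta(w,\iota')\|$.
\end{lemma}
\begin{IEEEproof}
Give each point of $\eta\mathbb Z$ measure $\eta$. Each norm is the supremum of the quadratic form over nonnegative unit vectors. Given $\psi\ge0$ on one space, define $\psi'$ on the other by
\[
\psi'(v,u')^2=\int\psi(v,u)^2\one(0\le u'-u<1)\,du .
\]
Then $\|\psi'\|=\|\psi\|$. Let $\iota_1$ and $\iota_2$ be the lengths of an edge $xy$ in the old and new spaces. By Cauchy--Schwarz, $\psi'(x,u')\psi'(y,\iota_2-u')$ is at least the integral of $\psi(x,u)\psi(y,\iota_1-u)$ over those $u$ for which both $u'-u$ and $\iota_2-\iota_1-(u'-u)$ lie in $[0,1)$. For each $u$, the set of such $u'$ has measure at least $1-3\eta$. Integrate over $u'$ and sum over edges.
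\end{IEEEproof}

\section{Achievability}
We keep the setting of Section~\ref{sec:lift}. Until the proof of Theorem~\ref{thm:ach}, assume that
\begin{equation}\label{eq:hyp}
\lambda\ge np,\qquad \|G\|\le1-\eta,\qquad \lambda_{xy}\le\ee^2\alpha_x\alpha_y\ \text{ on }S .
\end{equation}
Let $\beta_v$ be the least element of $\ee^L$ that is at least $\ee\alpha_v+\sum_{v':vv'\in S}\lambda_{vv'}$.

A lifted walk is \emph{free} if it avoids $S$ and stays on or above the floor. A walk \emph{fits} if it has a free lift. An \emph{arm} is a lifted walk of one of three kinds:
\begin{enumerate}
\item a free walk, possibly of length zero, ending at a point $(v,s)$ with $\ee^s\le\beta_v$;
\item a free walk followed by an edge outside $S$ that ends below the floor;
\item a free walk ending at a point $(v,s)$ with $\ee^s\ge\beta_v$, followed by an edge of $S$.
\end{enumerate}
A \emph{fork} consists of an arm of odd length from $(v,s)$ and an arm of even length from $(v,s')$, where $s\le s'$. Joining the arms at $v$ gives a walk of odd length. By \eqref{eq:lift}, this walk has $\wt=\ee^{-|s-s'|/2}\val\cdot\val'$.

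Let $f=\sum_{l\ge0}G^l(\xi_1+\xi_2+\xi_3)$, where
\[
\xi_1(v,s)=\ee^{s/2}\one(\ee^s\le\beta_v),\qquad
\xi_2=JG\sum_v\sqrt{\alpha_v}\,\delta_v,\qquad
\xi_3(v,s)=\beta_v\ee^{-s/2}\one(\ee^s\ge\beta_v).
\]

\begin{lemma}\label{lem:fork}
The sum of $\wt$ over all forks is at most $\langle f,Jf\rangle$, and $\langle f,Jf\rangle\lesssim|\alpha|+|\lambda-\lambda'|$.
\end{lemma}
\begin{IEEEproof}
We claim that arms of kind $i$ from $(v,s)$ have total value at most $\sum_l(G^l\xi_i)(v,s)$. This is immediate for $i=1,3$. For $i=2$, suppose that the last edge goes from $(v',t)$ to a point below the floor at $v''$. Then $t>t_0$, where $t_0=\log(\lambda_{v'v''}/\alpha_{v''})\ge\log\alpha_{v'}$. The edge contributes $\sqrt{\lambda_{v'v''}\alpha_{v''}}\,\ee^{-(t-t_0)/2}$, which is a term of $\xi_2(v',t)$. This proves the claim and hence the first bound. Geometric sums give $\|\xi_i\|^2\lesssim|\beta|\lesssim|\alpha|+|\lambda-\lambda'|$, and $\sum_l\|G\|^l\le1/\eta$.
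\end{IEEEproof}

The starting levels of the free lifts of a fitting walk form an interval $\mcI$ of $L$. At $\min\mcI$, an even-indexed point is on the floor, so an initial segment of even length is an arm. If the walk has an edge, then $\max\mcI$ is finite and similarly gives an arm of odd length.

\begin{lemma}\label{lem:arms}
If $v_0,\dots,v_m$ fits and $v_0,\dots,v_{m+1}$ does not, then some lift of the longer walk has both an odd and an even initial segment that are arms.
\end{lemma}
\begin{IEEEproof}
Let $\mcI$ be the interval of the shorter walk. If the last edge is outside $S$, every level in $\mcI$ gives an arm of length $m+1$. Choose the endpoint of $\mcI$ that supplies the other parity.

Suppose that the last edge is in $S$. If some level in $\mcI$ gives $\ee^{s_m}=\beta_{v_m}$, we have arms of lengths $m$ and $m+1$. This always happens when $m=0$. Otherwise, either all levels in $\mcI$ give an arm of length $m$, or all give one of length $m+1$. Again an endpoint supplies the other parity.
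\end{IEEEproof}

\begin{lemma}\label{lem:word}
Let $W$ be a product, in any order, of $2k\ge4$ copies of $G$ and at most three copies of $J$. Then
\[
\sum_v\langle\delta_v,W\delta_v\rangle\lesssim(1-\eta)^{2k-4}T_0 .
\]
\end{lemma}
\begin{IEEEproof}
Write $W=W_1^TW_2W_3$, where each of $W_1,W_3$ contains two copies of $G$. Since $G\le Z'$ entrywise and $J$ commutes with $Z'$, both $\|W_1\delta_v\|$ and $\|W_3\delta_v\|$ are $\lesssim\|Z'^2\delta_v\|$. Also $\|W_2\|\lesssim(1-\eta)^{2k-4}$. Apply Lemma~\ref{lem:square}.
\end{IEEEproof}

\begin{lemma}\label{lem:upper}
Under \eqref{eq:hyp}, $\mcE_n\lesssim|\alpha|+|\lambda-\lambda'|+T(\lambda')$.
\end{lemma}
\begin{IEEEproof}
Draw $M'$ from the posterior. Then $(F,M,M')$ and $(F,M',M)$ have the same distribution. The set $M\triangle M'$ is a disjoint union of alternating cycles, and we count the records on them.

Fix a walk of odd length in $V$. The expected number of simple paths in $M\triangle M'$ with these symbols is at most $2\wt$, because the odd-numbered edges are distinct users of $M$ or distinct users of $M'$. For a closed walk, let $\wt_1$ and $\wt_2$ be the products of $\lambda$ over its two alternating classes of edges. By the same symmetry, the expected number of rooted oriented cycles with these symbols is at most $2\min(\wt_1,\wt_2)$.

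Consider a record, called the root, on a cycle with $2k$ edges. Let $m,m'\le2k$ be the greatest lengths of fitting walks from the root in the two directions.

\emph{Case 1: $m+m'\le2k-1$.} Apply Lemma~\ref{lem:arms} in both directions. Take the odd arm in the direction with the lower starting level $s$, and the even arm in the other, with level $s'\ge s$. They form a fork of odd length at most $2k+1$. If its length is at most $2k-1$, it traces a simple path. The expected number of roots obtained in this way is at most $2\langle f,Jf\rangle$.

If its length is $2k+1$, both arms end with the same edge $vv'$ of the cycle, and neither arm is free. Let their free parts end at $(v,t)$ and $(v',t')$. Removing the repeated factor $\lambda_{vv'}$ from the weight of the fork gives one of $\wt_1,\wt_2$, namely
\begin{equation}\label{eq:close}
\ee^{-|s-s'|/2}\,\lambda_{vv'}\ee^{-(t+t')/2}\prod_{\text{free parts}}\sqrt\lambda .
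\end{equation}
If $vv'\in S$, then $\lambda_{vv'}\le\beta_v\beta_{v'}$, so $\lambda_{vv'}\ee^{-(t+t')/2}\le\xi_3(v,t)\xi_3(v',t')$. The free parts determine the closed walk, so these terms sum to at most $\langle f,Jf\rangle$.

If $vv'\notin S$, lift this edge to the levels $t_0=\log\alpha_v$ and $t_0'=\log(\lambda_{vv'}/\alpha_v)$. We have $t\ge t_0$, and $t'>t_0'$ because the arm through $(v',t')$ ends below the floor. Thus
\[
\lambda_{vv'}\ee^{-(t+t')/2}=\ee^{-|t-t_0|/2}\sqrt{\lambda_{vv'}}\,\ee^{-|t'-t_0'|/2}.
\]
So \eqref{eq:close} is a term in the expansion of $\langle\delta_v,W\delta_v\rangle$, where $W$ has $2k$ copies of $G$ and three of $J$.

\emph{Case 2: $m+m'\ge2k$.} Split the cycle into two fitting walks from the root, with intervals $\mcI$ and $\mcI'$. If these are disjoint, say $\max\mcI<\min\mcI'$, the two endpoints give a fork that traces a simple path. Such roots were counted above.

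If the intervals meet, then the cycle, opened at the common end of the walks, has a free lift. Its first and last levels differ by $d=|\log(\wt_1/\wt_2)|$, and $\min(\wt_1,\wt_2)=\ee^{-d/2}\prod\sqrt\lambda$. Shift the lift until it touches the floor, at a symbol $v$. The minimum is then a term of $\langle\delta_v,W\delta_v\rangle$, where $W$ has one copy of $J$.

For each $k$ there are at most $(2k+2)^3$ products $W$, and each term arises from at most $4k$ rooted oriented closed walks. By Lemma~\ref{lem:word}, their total contribution is $\lesssim\sum_{k\ge2}k^4(1-\eta)^{2k-4}T_0\lesssim T_0$. Lemmas~\ref{lem:square} and~\ref{lem:fork} finish the proof.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:ach}]
Take a feasible vector for $\Phi((1+\epsilon)np)$ and divide it by $\sqrt{1+\epsilon}$. This gives a vector $\alpha^0$ for the intensity $np$, with the same edge lengths, no greater cost, and $\|\Gamma_{\alpha^0}\|\le(1+\epsilon)^{-1/2}$. Let $S$ be its set of weak edges.

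Take $L=\eta\mathbb Z$. Round the positive entries of $np$ up into $\ee^L$ to get $\lambda$, and round $\ee^{1/2}\alpha^0$ down to get $\alpha$. Every length changes by an amount in $[-1,-1+3\eta]$. The new lengths are therefore nonnegative outside $S$ and less than $3\eta$ on $S$. Lemma~\ref{lem:round} gives
\[
\|G\|\le\ee^{\eta/2}(1-3\eta)^{-1}(1+\epsilon)^{-1/2}\le1-\eta .
\]
Lemma~\ref{lem:upper} now yields $\mcE_n\lesssim\Phi((1+\epsilon)np)$.

The rescaling in the first step also shows that $\Phi(tp)$ is nondecreasing in $t$. To bound $\min(\Psi_n,n)$, apply Lemma~\ref{lem:bridge} and the bound just proved with $\epsilon/4$ in place of $\epsilon$ and with $\lceil(1+\epsilon/4)n\rceil\le(1+\epsilon/2)n$ users.
\end{IEEEproof}

\section{Converse}
Let $\lambda\ne0$ and $L$ be as in Section~\ref{sec:lift}. We no longer assume \eqref{eq:hyp}. Let $\mu$ be the law of $N$ conditioned on $\mcO$, and write $\lambda(de)$ for the intensity measure of labeled users. We use $+$ and $-$ for adding and deleting users. Since $\mcO$ is closed under deletion, the Mecke equation \cite{lp} gives, for $g\ge0$,
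\begin{equation}\label{eq:mecke}
\E_\mu\sum_{\mathbf e}g(N,\mathbf e)=\int\E_\mu\big[\one(N+\mathbf e\in\mcO)\,g(N+\mathbf e,\mathbf e)\big]\,\lambda^{\otimes j}(d\mathbf e).
\end{equation}
The sum is over ordered $j$-tuples of distinct users of $N$. Define the \emph{rejection rate}
\[
\Delta=\int\mu(N+e\notin\mcO)\,\lambda(de)=|\lambda|-\E_\mu|N|=\frac d{d\tau}\Psi(\ee^\tau\lambda)\Big|_{\tau=0}.
\]
We will construct a floor whose cost is $\lesssim\Psi(\lambda)+\Delta$.

\subsection{Transpositions}
The next lemma adapts the second moment argument of \cite{cmk} to the lifted graph.

\begin{lemma}\label{lem:trans}
If $\|G\|\le2$, then $T(\lambda')\lesssim\Delta$.
\end{lemma}
\begin{IEEEproof}
Call a balanced square \emph{ordered} if $\iota_{xy'}\le\iota_{xy}\le\iota_{x'y}$. Any balanced square can be ordered by exchanging $x$ with $x'$, or $y$ with $y'$, or both. So ordered squares have total weight at least $T_0/4$.

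Let $d(xy)$ be the sum of $\lambda_{x'y'}$ over ordered squares with given $x,y$. Let $d'(x'y')$ be the sum of $\lambda_{xy}$ over those with given $x',y'$. In an ordered square, the lift of $x,y',x',y$ starting on the floor has heights $0,\ \iota_{xy'},\ \iota_{x'y}-\iota_{xy},\ \iota_{xy}$ above the floor. These are nonnegative. Hence $\sqrt{\lambda_{xy}}\,d(xy)$ is at most the entry of $G^3\delta_x$ at height $\iota_{xy}$ over $y$, and
\[
\sum_{x,y}\lambda_{xy}d(xy)^2\le\sum_x\|G^3\delta_x\|^2\le4T_0 .
\]
The walk $y',x,y,x'$ gives the same bound for $d'$.

For a user $e$, let $X_e$ count the users $e'\in N$ such that $(e,e')$ forms an ordered square and $\{e,e'\}\notin\mcO$. The labels satisfy the last condition with probability $\frac12$. By \eqref{eq:mecke} and Cauchy--Schwarz,
\[
\int\E_\mu X_e\,\lambda(de)\ge\frac{T_0}8-\sqrt{4T_0\Delta},\qquad \int\E_\mu X_e^2\,\lambda(de)\le5T_0 .
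\]
Since $X_e>0$ implies $N+e\notin\mcO$, the first integral is at most $\sqrt{5T_0\Delta}$. Thus $T_0\le C\Delta$, and Lemma~\ref{lem:square} applies.
\end{IEEEproof}

\subsection{Choosing the floor}
Write $\psi_v=\psi(v,\cdot)$. A finitely supported $\psi\ge0$ on $V\times L$ is \emph{admissible} if $\ee^s\ge\|\psi_v\|^2$ whenever $\psi(v,s)>0$. For such a function, $h(v,s)=\ee^{-s/2}\psi(v,s)$ satisfies
\begin{equation}\label{eq:h}
\sum_sh(v,s)^2\le1,\qquad \sum_sh(v,s)\le\sqrt{2/\eta},
\end{equation}
the second by Cauchy--Schwarz. Define
\[
\Lambda(\theta)=\sup_{\psi\ \mathrm{admissible}}\big(\langle\psi,Z\psi\rangle-\theta\|\psi\|^2\big).
\]
By \eqref{eq:h}, $0\le\Lambda(\theta)\le2|\lambda|$ for $\theta\ge0$. Cauchy--Schwarz also shows that, for nonnegative functions $\phi_j$,
\begin{equation}\label{eq:super}
\psi^2=\sum_j\phi_j^2,\ \psi\ge0\quad\Longrightarrow\quad\langle\psi,Z\psi\rangle\ge\sum_j\langle\phi_j,Z\phi_j\rangle .
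\end{equation}
For any positive $\alpha$, let $Z_\alpha$ be the restriction of $Z$ to the points with $\ee^s\ge\alpha_v$. It has finitely many nonzero entries.

\begin{lemma}\label{lem:greedy}
For each $\tau>0$ there is a positive $\alpha$ with $\|Z_\alpha\|\le1+4\eta$ and $|\alpha|\le4\eta^{-2}\Lambda(1+2\eta)+2\tau|V|$.
\end{lemma}
\begin{IEEEproof}
Start with $\alpha_v^0=\tau$. While $\|Z_{\alpha^j}\|>1+4\eta$, take a nonnegative unit eigenvector $\phi_j$ for the top eigenvalue, and set $\alpha_v^{j+1}=\alpha_v^j+\tau\|(\phi_j)_v\|^2$. Each step adds $\tau$ to the total. It therefore suffices to prove the size bound for every iterate $\alpha=\alpha^k$.

For $j<k$, obtain $\phi'_j$ from $\phi_j$ by erasing the symbols with $\alpha_v^j<\eta\alpha_v/4$, and put $\rho_j=\|\phi_j-\phi_j'\|^2$. The erased increments at $v$ total at most $\eta\alpha_v/4$, since $\alpha_v^0=\tau$ and each increment is at most $\tau$. So $\tau\sum_j\rho_j\le\eta|\alpha|/4$. The eigenvector equation and nonnegativity give $\langle\phi_j',Z\phi_j'\rangle\ge(1+4\eta)(1-2\rho_j)$.

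The function $\psi=(\frac{\eta\tau}4\sum_j\phi_j'^2)^{1/2}$ is admissible, because $\|\psi_v\|^2\le\eta\alpha_v/4\le\ee^s$ on its support. By \eqref{eq:super} and $|\alpha|=\tau(k+|V|)$,
\[
\Lambda(1+2\eta)\ge\frac\eta4\big(2\eta\tau k-\eta|\alpha|\big)=\frac{\eta^2}4\big(|\alpha|-2\tau|V|\big),
\]
as required.
\end{IEEEproof}

\subsection{Long paths}
It remains to bound $\Lambda(1+2\eta)$. For a nonzero admissible $\psi$ with $Z\psi\ge(1+\eta)\psi$, put $K=\langle\psi,Z\psi\rangle\ge\|\psi\|^2$. Let $(X_j)$ be the stationary reversible Markov chain on the support of $\psi$ with
\[
\Pr[X_0=o,X_1=o']=\psi(o)Z_{oo'}\psi(o')/K .
\]
Among the points $(v,s)$ of the support with $\ee^s<\ee^2\|\psi_v\|^2$, let $\mcA$ contain those with $v\in\mcX_a$ and $\mcB$ those with $v\in\mcX_b$.

\begin{lemma}\label{lem:flow}
Suppose that $\Lambda(1+2\eta)>0$. There are such a function $\psi$ and integers $i\ge1$ and $k$ for which, with $\kappa=6i^2/\eta$,
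\[
K\ge2^{i-2}\Lambda(1+2\eta),\qquad \kappa^2\le k\le\kappa^5,\qquad \Pr[X_0\in\mcA,\,X_{2k-1}\in\mcB]\ge\kappa^{-8}.
\]
\end{lemma}
\begin{IEEEproof}
Let $\theta_i=1+\eta+\eta/i$. Since $\Lambda$ is bounded, there is a least $i$ with $\Lambda(\theta_{i+1})\le2\Lambda(\theta_i)$. Then $\Lambda_*=\Lambda(\theta_i)\ge2^{i-1}\Lambda(\theta_1)$.

Take an admissible function with objective at least $\frac34\Lambda_*$ at $\theta_i$. Let $\psi$ maximize the objective among nonnegative functions below it, all of which are admissible. The first-order conditions give $Z\psi\ge\theta_i\psi$, and $K\ge\frac34\Lambda_*$. Testing $\Lambda(\theta_{i+1})$ with $\psi$ gives $\|\psi\|^2\le\frac52i^2\Lambda_*/\eta$. Hence $K\le\Lambda_*+2\|\psi\|^2\le\kappa\Lambda_*$. Note that $\kappa\ge1200$.

We first show that no small cut separates $\mcA$ from $\mcB$. Let $U$ contain $\mcA$ and avoid $\mcB$. Raising all levels over $\mcX_a$ by one and lowering all levels over $\mcX_b$ by one is an automorphism of the lifted graph. Move $\psi\one_U$ by this map and $\psi\one_{U^c}$ by its inverse, obtaining $\phi_1$ and $\phi_2$. Both are supported where $\ee^s\ge\ee\|\psi_v\|^2$, so $(\ee\phi_1^2+\ee\phi_2^2)^{1/2}$ is admissible. By \eqref{eq:super},
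\[
\Lambda_*\ge\ee\big(\tfrac34\Lambda_*-2K\Pr[X_0\in U,X_1\notin U]\big).
\]
Thus $\Pr[X_0\in U,X_1\notin U]\ge1/(8\kappa)$.

A \emph{passage} is a segment of the chain that starts in $\mcA$, ends in $\mcB$, and avoids both in between. Let $c$ be the probability that a passage starts at time zero. Let $g(o)$ be the probability of reaching $\mcB$ before $\mcA$ from $o$. This function is harmonic outside $\mcA\cup\mcB$, so reversibility gives
\[
c=\E\big[g(X_0)(g(X_0)-g(X_1))\big]=\tfrac12\E(g(X_0)-g(X_1))^2 .
\]
Integrating the cut bound over $U=\{g\le t\}$, $0\le t<1$, gives $\E|g(X_0)-g(X_1)|\ge1/(4\kappa)$. Hence $c\ge1/(32\kappa^2)$.

Let $r=\lceil\kappa^2\rceil$ and condition on a passage starting at zero. The $r$th passage ends at an odd time that is at least $2r-1$. By Kac's lemma \cite{kac}, the mean time between successive occurrences of a stationary event of probability $c$ is at most $1/c$. The ending time thus has mean at most $r/c$, and it is at most $2r/c$ with probability at least $\frac12$. So some value $2k-1\in[2r-1,2r/c]$ has unconditional probability at least $c^2/(4r)\ge\kappa^{-8}$.
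\end{IEEEproof}

Fix $\psi$, $\kappa$, and $k$ from this lemma. We next realize the walks of $(X_j)$ as alternating paths in $N$.

A \emph{$j$-chain} is a sequence $\ch=(r_0,\dots,r_{2j-1})$ of distinct records whose symbols form a walk. Its users are $r_0r_1,r_2r_3,\dots$. A \emph{subchain} is a block of an even number of consecutive records, paired starting from the first record of the block. In particular, $\ch^\circ=(r_1,\dots,r_{2j-2})$ has users $r_1r_2,r_3r_4,\dots$. A chain whose users lie in a configuration $\omega$ is \emph{geodesic} if $\omega-\ch+\ch^\circ\in\mcO$.

A geodesic chain in $\omega$ is determined by its first and last records. Indeed, the other records have only one matching in $\mcO$, and the chain is found by following $\omega$ and that matching alternately.

Let $\nu_j$ be $K$ times the law of the $j$-chain with the symbols of $X_0,\dots,X_{2j-1}$ and independent labels. Let $\gamma=\psi/Z\psi$ on the support of $\psi$, and $\gamma=0$ elsewhere. By \eqref{eq:lift}, for either choice of starting side, the density of $\nu_j$ with respect to $\lambda^{\otimes j}$ is
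\begin{equation}\label{eq:w}
w(\ch)=\sum_{\text{lifts }(o_l)}h(o_0)h(o_{2j-1})\prod_{l=1}^{2j-2}\gamma(o_l)\le(1+\eta)^{2-2j}.
\end{equation}
The inequality follows from \eqref{eq:h}. Let $\con(\omega,\ch)$ be the sum of $w$ over all geodesic chains in $\omega$ that have at most $k$ users and share a user with $\ch$.

\begin{lemma}\label{lem:con}
For every fixed chain $\ch$ with at most $k$ users, $\E_\mu\con(N+\ch,\ch)\le H$, where $H=8k^4/\eta$.
\end{lemma}
\begin{IEEEproof}
Let $\ch'$ be a chain in the sum. Its \emph{head} runs from its first record to its first record in $\ch$. Its \emph{tail} is the head of its reversal. Both have even length, and they share no record. Together they determine $\ch'$, because $\ch'$ is geodesic.

For a head of length $2m$, put $w^*=\sum_{\text{lifts}}h(o_0)\prod_{l=1}^{2m}\gamma(o_l)$. Since $\gamma\le1$, the weight $w(\ch')$ is at most the product of $w^*$ for its head and $w^*$ for its tail. Fix $m<k$ and a record of $\ch$ with symbol $v$. Apply \eqref{eq:lift} to the reversed head. The integral of $w^*$ against $\lambda^{\otimes m}$, over heads of length $2m$ ending at that record, is
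\[
\sum_s\ee^{-s/2}\big((\gamma Z)^{2m}\psi\big)(v,s)=\sum_sh(v,s)\le\sqrt{2/\eta}.
\]
The head and the tail use distinct users of $N$. So \eqref{eq:mecke} bounds the expectation by $(2k\cdot k\sqrt{2/\eta})^2=H$.
\end{IEEEproof}

\begin{lemma}\label{lem:reject}
Call a chain $\ch$ \emph{rejected} if $N+\ch\notin\mcO$. Under $\nu_k\otimes\mu$, the event that some subchain is rejected has measure at most $4k^2\sqrt{KH\Delta}$.
\end{lemma}
\begin{IEEEproof}
Let $b_j$ be the measure under $\nu_j\otimes\mu$ of the event that $\ch$ is rejected but none of its proper subchains is. By stationarity, the measure in the lemma is at most $2k\sum_{j\le k}b_j$.

Fix $t>0$. By Lemma~\ref{lem:con}, the part of $b_j$ with $\con(N+\ch,\ch)>t$ is at most $KH/t$. On the remaining part, $\ch$ is geodesic in $N+\ch$, and adding only its first $j-1$ users to $N$ gives a member of $\mcO$. Applying \eqref{eq:mecke} to those users bounds this part by
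\[
\int\E_\mu\Big[\one(N+e\notin\mcO)\sum_{\ch}w(\ch)\Big]\lambda(de).
\]
Here the sum is over geodesic $j$-chains in $N+e$ with last user $e$ and $\con(N+e,\ch)\le t$. All these chains share $e$, so their total weight is at most $t$. Hence $b_j\le KH/t+t\Delta$. Optimizing $t$ gives $b_j\le2\sqrt{KH\Delta}$.
\end{IEEEproof}

\begin{lemma}\label{lem:long}
$\Lambda(1+2\eta)\lesssim\Psi(\lambda)+\Delta$.
\end{lemma}
\begin{IEEEproof}
Assume that the left side is positive. Put $\pi=\kappa^{-8}$ and note that $H\le\kappa^{22}$. If $4k^2\sqrt{KH\Delta}\ge\pi K/2$, then $K\le\kappa^{59}\Delta$.

Otherwise, let $\mcG$ be the set of geodesic $k$-chains in $N$ whose symbols have a lift from $\mcA$ to $\mcB$. By \eqref{eq:mecke} and Lemmas~\ref{lem:flow}--\ref{lem:reject},
\[
\E_\mu\sum_{\ch\in\mcG}w(\ch)\ge\frac{\pi K}2,\qquad \E_\mu\sum_{\ch\in\mcG}w(\ch)\con(N,\ch)\le KH .
\]
Select each $\ch\in\mcG$ independently with probability $\rho w(\ch)$, where $\rho=\pi/(4H)$. Let $\zeta$ count the selected chains that meet no other selected chain. Then
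\[
\E\zeta\ge\rho\pi K/2-\rho^2KH=\pi^2K/(16H).
\]

Give unmatched records the weights $\alpha_v=\ee^2(1+\eta)^{1-k}\|\psi_v\|^2$. Since $k\ge\kappa^2$, we have $|\alpha|\le8\ee^{-3\kappa}K$. Suppose that $\ch\in\mcG$ has a lift from $(x,s)\in\mcA$ to $(y,s')\in\mcB$. Replacing $\ch$ by $\ch^\circ$ and two unmatched records multiplies the weight of $N$ by
\[
\alpha_x\alpha_y\ee^{-s-s'}\ge(1+\eta)^{2-2k}\ge w(\ch).
\]
Distinct families of disjoint chains in $\mcG$ give distinct partial matchings. Summing over these families,
\[
\E[2^\zeta\mid N]\le\sum_{\text{families}}\ \prod_{\ch}w(\ch)\le Y_\alpha(N).
\]
Jensen's inequality and Lemma~\ref{lem:ghost} now give
\[
\kappa^{-39}K\le\E\zeta\,\log2\le\Psi(\lambda)+|\alpha|\le\Psi(\lambda)+\tfrac12\kappa^{-39}K .
\]
In both cases $K\le\kappa^{59}(\Psi(\lambda)+\Delta)$. Finally, $\Lambda(1+2\eta)\le2^{2-i}K$, and $2^{2-i}(6i^2/\eta)^{59}\lesssim1$ uniformly in $i$.
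\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:conv}]
We first prove that every intensity $\lambda_0\ne0$ satisfies
\begin{equation}\label{eq:main}
\Phi(\lambda_0)\lesssim\Psi(\ee^{18\eta}\lambda_0).
\end{equation}
Denote the right side by $\Psi_*$. It is positive, because two users can have identical symbols.

Round the positive entries of $\ee^{16\eta}\lambda_0$ up into $\ee^{\eta\mathbb Z}$ to get $\bar\lambda$. By the mean value theorem, there is $\tau\in[0,\eta]$ such that $\lambda=\ee^\tau\bar\lambda$ has $\Delta\le\Psi_*/\eta$. Take $L=\tau/2+\eta\mathbb Z$.

Lemmas~\ref{lem:greedy} and~\ref{lem:long} give $\alpha$ with $\|Z_\alpha\|\le1+4\eta$ and $|\alpha|\lesssim\Psi_*$. Round $\alpha$ up into $\ee^L$, which leaves $Z_\alpha$ unchanged. With $S=\{xy:\lambda_{xy}<\alpha_x\alpha_y\}$ we have $G=Z_\alpha$. So Lemma~\ref{lem:trans} gives $T(\lambda')\lesssim\Psi_*$.

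Let $\alpha^0=\ee^{1/2-8\eta}\alpha$. The lengths for $(\lambda,\alpha)$ exceed those for $(\lambda_0,\alpha^0)$ by amounts in $[1,1+2\eta]$. By Lemma~\ref{lem:round}, the operator for $(\lambda_0,\alpha^0)$ has
\[
\|\Gamma_{\alpha^0}\|\le\ee^{-8\eta}(1+4\eta)/(1-3\eta)\le1 .
\]
Its strong edges lie outside $S$, so $T(\ls_0)\le T(\lambda')$. Applying \eqref{eq:weak} to $\lambda_0$ and $\sqrt\ee\,\alpha^0$ gives $|\lw_0|\lesssim\Psi_*$. This proves \eqref{eq:main}.

Now take $\lambda_0=(1-\epsilon)np$. Since $\ee^{18\eta}(1-\epsilon)\le1-\epsilon/2$, Lemma~\ref{lem:poisson} gives the bound on $\min(\Psi_n,n)$ for all $n\ge4$. For $\mcE_n$, apply this bound and Lemma~\ref{lem:bridge} with $\epsilon/4$ in place of $\epsilon$ and with $m=\lfloor(1-\epsilon/4)n\rfloor\ge(1-\epsilon/2)n$ users.
\end{IEEEproof}

\section{Properties of the ambiguity}
\subsection{Comparison with cycle mutual information}
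\begin{IEEEproof}[Proof of Corollary~\ref{cor:cmi}]
Let $\lambda'$ be any intensity with $|\lambda'|\le n$. Identity \eqref{eq:T} needs no rounding, and the same sum without the exponential factor equals $\|\sqrt{\lambda'}\|_4^4$. In that sum, the terms with $|r-r'|>4\log n$ contribute at most
\[
n^{-2}\sum\max(\lambda'_{xy}\lambda'_{x'y'},\lambda'_{xy'}\lambda'_{x'y})\le2 .
\]
For the other terms, group $r$ into unit intervals and apply Cauchy--Schwarz. They contribute at most $C\log n$ times the sum over pairs $r,r'$ in the same interval, and that sum is at most $\sqrt\ee\,T(\lambda')$.

Apply this to the strong part of $\lambda=np/2$. The weak part satisfies $\|\sqrt{\lw}\|_4^4\le|\lw|^2$. The triangle inequality gives
\[
n^2\ee^{-I_2^\circ(p)}\le C\big(1+\Phi(np/2)\log n+\Phi(np/2)^2\big).
\]
The hypothesis therefore forces $\Phi(np/2)\to\infty$, and Theorem~\ref{thm:conv} applies.
\end{IEEEproof}

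\subsection{Product distributions}
\begin{IEEEproof}[Proof of Corollary~\ref{cor:iid}]
Split $\lambda=tq^{\otimes\ell}$ into its nonzero restrictions $\lambda_Q$ to joint types $Q$. There are $r=\ell^{O(1)}$ of them. Each is constant on a biregular graph between two type classes, say of sizes $A$ and $B$. Put
\[
m_Q=|\lambda_Q|,\qquad \theta_Q=\|\sqrt{\lambda_Q}\|,\qquad c_Q=\|\sqrt{\lambda_Q}\|_4^4\le\theta_Q^2m_Q .
\]
By biregularity, the nonzero entries of $\lambda_Q$ equal $(m_Q/\theta_Q)^2/(AB)$. Let
\[
\phi(t)=\max\Big\{\max_{\theta_Q>1}m_Q,\ \max_{\theta_Q\le1}c_Q\Big\}=\max\Big\{\max_{\theta_Q>1}m_Q,\ \max_Q\min(m_Q,c_Q)\Big\}.
\]

If $\theta_Q>1$, apply \eqref{eq:weak} to $64\lambda_Q$, with $\alpha$ uniform of mass $8m_Q/\theta_Q$ on each of the two classes. This gives $\Psi(64\lambda_Q)\ge m_Q$. If $\theta_Q\le1$, every split of $\lambda_Q$ has $\|\sqrt{\lw_Q}\|_4^4\le|\lw_Q|$ and $\|\sqrt{\ls_Q}\|_4^4=T(\ls_Q)$. Hence $c_Q\le8\Phi(\lambda_Q)\le C\Psi(2\lambda_Q)$ by \eqref{eq:main}. By monotonicity, $\phi(t)\le C\Psi(64tp)$.

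For the other direction, let $K=r\max\{m_Q:\theta_Q>1/r\}$, or let $K\downarrow0$ if there is no such type. Let $\alpha$ be uniform of mass $K$ on each type class. Edges of type $Q$ then have length $2\log(m_Q/(\theta_QK))$. All types with $\theta_Q>1/r$ are weak, so $\|\Gamma_\alpha\|\le1$. Every weak type has $m_Q\le2K$, and $T(\ls)\le r^4\max\{c_Q:\theta_Q\le1/r\}$. Thus $\Phi(tp)\le\ell^{O(1)}\phi(r^2t)$.

Combine these bounds with Theorem~\ref{thm:ach}, Lemmas~\ref{lem:bridge} and~\ref{lem:poisson}, and $\Psi_n\le n\log n$. It remains to find the exponent of $\phi(t)$ when $\ell^{-1}\log t\to R$.

By the method of types \cite{ck}, $m_Q$ has exponent $R-D(Q\|q)$, and $\theta_Q^2$ has exponent $R-g(Q)$, where
\[
g(Q)=D(Q\|q)+I(Q)=-H_Q(X|Y)-H_Q(Y|X)-\textstyle\sum Q\log q .
\]
This function is convex. It also equals the minimum of $2\sum Q\log(Q/\sqrt{q\,r_ar_b})$ over distributions $r_a,r_b$. Minimizing first over $Q$ gives $\min g=I_\infty^\circ(q)$, a known identity \cite{lapf,wh}. For $R\ne\min g$, convexity shows that $\{g\le R\}$ is the closure of $\{g<R\}$. So the first term of $\phi$ has exponent $\varphi_1$.

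The exponent of $c_Q$ is the maximum of $2R-D(\Pi\|q\otimes q)$ over types $\Pi$ whose marginals on $xy$, $xy'$, $x'y$, and $x'y'$ all equal $Q$. Symmetrizing $\Pi$ preserves $Q$ and does not decrease entropy. Conversely, a symmetric $\Pi$ of finite divergence is a limit of such symmetric types: round down, and put the remainder on a tuple $(x,y,x,y)$ with $q_{xy}>0$. Thus $\max_Q\min(m_Q,c_Q)$ has exponent $\varphi_2$.

If $R<I_\infty^\circ(q)$, then eventually $\phi(t)=\max_Qc_Q$. This is within a factor $r^4$ of $\|\sqrt\lambda\|_4^4=t^2\ee^{-\ell I_2^\circ(q)}$.
\end{IEEEproof}

\subsection{The dependence on $\epsilon$}\label{sec:slack}
Let $d\ge16$ be an integer, $m=d^2$, and $n=m+d$. Let $\mcX_a$ have $m^4$ elements, let $\mcX_b$ consist of its subsets of size $m^3$, and let $p$ be uniform on the pairs with $x\in y$. Then $B=\|\sqrt p\|_4^4\le m^{-2}+m^{-4}$.

All matchings of positive likelihood are equally likely. By \cite[Lemmas~1 and~4]{cmk}, a matching that moves $j$ users is at least as likely as the truth with probability at most $B^{j/2}$. Jensen's inequality gives
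\[
\frac1{P_n}\le\sum_{j=0}^n\frac{n!}{(n-j)!}B^{j/2}\le\ee^2(n+1).
\]

Now let $\alpha$ be feasible for $tp$. For a symbol $v$ in the alphabet $\mcX$, put $u_v=\log\frac{\sqrt{tm}}{|\mcX|\alpha_v}$, so that $\iota_{xy}=u_x+u_y$. The fractions of the two alphabets with $u_v<\frac12$ have sum $\sigma\le\sqrt\ee\,|\alpha|/\sqrt{tm}$. Test $\Gamma_\alpha$ with the function $|\mcX|^{-1/2}\one(|u-u_v|\le\frac12)$ on the other symbols. This gives $1\ge\sqrt{t/m}\,(1-\sigma)$, and hence
\[
\Phi(tp)\ge(\sqrt{tm}-m)/\sqrt\ee .
\]
For $\epsilon=1/(4d)$ we obtain $\Phi((1-\epsilon)np)=\Omega(1/\epsilon)$, whereas $\Psi_n=O(\log(1/\epsilon))$. So the factor $\epsilon^C$ in Theorem~\ref{thm:conv} is optimal up to the value of $C$.

\begin{thebibliography}{99}
\bibitem{cmk} D.~Cullina, P.~Mittal, and N.~Kiyavash, ``Fundamental limits of database alignment,'' in \emph{Proc. IEEE ISIT}, 2018, pp.~651--655, arXiv:1805.03829.
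\bibitem{sge} F.~Shirani, S.~Garg, and E.~Erkip, ``A concentration of measure approach to database de-anonymization,'' arXiv:1901.07655, 2019.
\bibitem{dck19} O.~E. Dai, D.~Cullina, and N.~Kiyavash, ``Database alignment with Gaussian features,'' in \emph{Proc. AISTATS}, 2019.
\bibitem{knw} D.~Kunisky and J.~Niles-Weed, ``Strong recovery of geometric planted matchings,'' in \emph{Proc. SODA}, 2022.
\bibitem{wwxy} H.~Wang, Y.~Wu, J.~Xu, and I.~Yolou, ``Random graph matching in geometric models: the case of complete graphs,'' arXiv:2202.10662, 2022.
\bibitem{wyfm} T.~L.~H. Wee, K.~Y. Yang, Z.~Fan, and C.~Mao, ``Geometric planted matchings in high dimensions: The power of multiple views,'' arXiv:2607.09026, 2026.
\bibitem{dck20} O.~E. Dai, D.~Cullina, and N.~Kiyavash, ``Achievability of nearly-exact alignment for correlated Gaussian databases,'' in \emph{Proc. IEEE ISIT}, 2020.
\bibitem{dck23} O.~E. Dai, D.~Cullina, and N.~Kiyavash, ``Gaussian database alignment and Gaussian planted matching,'' arXiv:2307.02459, 2023.
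\bibitem{wh} R.~Wang and J.~Hu, ``Shared information governs multi-view planted matching,'' arXiv:2611.32892, 2026.
\bibitem{mmx} M.~Moharrami, C.~Moore, and J.~Xu, ``The planted matching problem: Phase transitions and exact results,'' \emph{Ann. Appl. Probab.}, vol.~31, no.~6, 2021.
\bibitem{ssz} G.~Semerjian, G.~Sicuro, and L.~Zdeborov\'a, ``Recovery thresholds in the sparse planted matching problem,'' \emph{Phys. Rev. E}, vol.~102, 2020.
\bibitem{dwxy} J.~Ding, Y.~Wu, J.~Xu, and D.~Yang, ``The planted matching problem: Sharp threshold and infinite-order phase transition,'' arXiv:2103.09383, 2021.
\bibitem{ab} M.~Aizenman and D.~J. Barsky, ``Sharpness of the phase transition in percolation models,'' \emph{Commun. Math. Phys.}, vol.~108, 1987.
\bibitem{ppv} Y.~Polyanskiy, H.~V. Poor, and S.~Verd\'u, ``Channel coding rate in the finite blocklength regime,'' \emph{IEEE Trans. Inf. Theory}, vol.~56, no.~5, 2010.
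\bibitem{lp} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}. Cambridge Univ. Press, 2017.
\bibitem{kac} M.~Kac, ``On the notion of recurrence in discrete stochastic processes,'' \emph{Bull. Amer. Math. Soc.}, vol.~53, 1947.
\bibitem{ck} I.~Csisz\'ar and J.~K\"orner, \emph{Information Theory: Coding Theorems for Discrete Memoryless Systems}, 2nd~ed. Cambridge Univ. Press, 2011.
\bibitem{lapf} A.~Lapidoth and C.~Pfister, ``Two measures of dependence,'' \emph{Entropy}, vol.~21, no.~8, 2019.
\end{thebibliography}
\end{document}
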